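\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Sharp Explosion Criteria for Reaction Networks Within Fragmenting and Coagulating Compartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
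\maketitle

\begin{abstract}
We study stochastic reaction networks inside compartments that coagulate, and that fragment at a rate proportional to their count of a designated species. Anderson, Howells and Rojas La Luz proved that such a model is non-explosive if its chemistry has a linear Lyapunov function, and conjectured that a non-explosive chemistry is enough. We disprove the conjecture. The chemistry $2S\leftrightarrows 3S\to4S$ can be positive recurrent while the compartment model explodes for all positive fragmentation and coagulation rates. We then replace the linear hypothesis with a nonlinear criterion. For one species, and a class of splitting rules that includes binomial and uniform splitting, this criterion is necessary and sufficient and can be read off from the rate constants. For any number of species, it shows that the conjecture does hold for complex balanced chemistry without coagulation. We also settle the two other questions on explosion left open in their paper.
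\end{abstract}

\section{Introduction}

Stochastic mass-action kinetics describes a chemical reaction network (CRN) in one well-mixed vessel. Much of the chemistry of living systems runs in many vessels at once, and these vessels appear, disappear, merge and divide. Duso and Zechner \cite{DZ} proposed a class of Markov chains for such populations of compartments. A basic question about any of these chains is whether it explodes, that is, makes infinitely many jumps in finite time.

Anderson and Howells \cite{AH} answered this question for compartments whose dynamics ignore their contents: the model explodes exactly when its chemistry does. Anderson, Howells and Rojas La Luz \cite{AHR}, building on the thesis \cite{Howells}, let each compartment fragment at a rate proportional to its count of a species $S$. Their Theorem 3.1 rules out explosion when the generator $\cA$ of the chemistry satisfies $\cA f\le c(1+f)$ for a linear function $f$ with positive coefficients. Their Conjecture 3.6 asserts that this hypothesis can be weakened to non-explosivity of the chemistry, and they single out inflow reactions as the main difficulty. They also leave two specific models undecided (Open Problem 3.8 and Conjecture 3.14). We know of no later progress on these questions.

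We show that Conjecture 3.6 is false, already for one species, binomial splitting and no inflow reactions (Corollary \ref{cor:counter}). The reason is that a chemistry with quadratic drift can be held back by its own noise. Spreading the molecules over many compartments averages out the noise and leaves the drift. A second counterexample has two species, uses only reactions of order at most two, and works on an open set of rate constants (Proposition \ref{prop:robust}).

In the positive direction, Theorem \ref{thm:criterion} extends \cite[Theorem 3.1]{AHR} to nonlinear Lyapunov functions. Our main result, Theorem \ref{thm:one}, shows that this extension is exact for one species, under a regularity condition on the splitting rule. Outside a single regime, the compartment model explodes if and only if the chemistry does. Inside that regime there is an explicit function $\Lambda$ such that explosion is equivalent to positivity of $\Lambda$ on $(0,1]$ if compartments coagulate, and on $(0,\infty)$ if they do not. For several species we do not obtain a characterization, but we prove the conjecture for complex balanced chemistry without coagulation (Theorem \ref{thm:cb}).

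Explosion of one-species chemistry in a single vessel was classified by Xu, Hansen and Wiuf \cite{XHW}. The function $\Lambda$ is the cumulant function from the theory of growth-fragmentation, where sums over fragments are the standard Lyapunov functions. Bertoin and Stephenson \cite{BS}, following an example in \cite{BW}, showed that a self-similar growth-fragmentation with an everywhere positive cumulant explodes locally. The coagulation-free case of Theorem \ref{thm:one}(b) is a lattice counterpart of their result. Our proof uses time-dependent test functions instead, and so also handles coagulation, which destroys the branching property. For explosion in coagulation--fragmentation systems without growth, see \cite{Wagner}.

Section \ref{sec:models} describes the models. Section \ref{sec:non} contains the criterion and its application to complex balanced networks. Section \ref{sec:one} treats one species. Section \ref{sec:two} gives the second counterexample and decides the two models from \cite{AHR}. Appendix \ref{sec:app} records the two facts about Lyapunov functions that we need.

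\section{Mathematical Models}\label{sec:models}

\subsection{Stochastic Reaction Networks}

A \emph{chemistry} on $d$ species is a finite set of reactions $\nu\to\nu'$, with $\nu\neq\nu'$ in $\ZZ_{\ge0}^d$, each with a positive rate constant. The \emph{order} of a reaction is $|\nu|=\sum_j\nu_j$. With the convention of \cite{AHR}, the associated Markov chain has generator
\[
\cA f(x)=\sum_{\nu\to\nu'}\lambda_{\nu\to\nu'}(x)\big(f(x+\nu'-\nu)-f(x)\big),
\qquad
\lambda_{\nu\to\nu'}(x)=\kappa_{\nu\to\nu'}\prod_{j=1}^d\binom{x_j}{\nu_j}.
\]
A chain is \emph{explosive} if it explodes with positive probability from some initial state. The letter $K$ denotes finite constants whose values may change from line to line.

\subsection{Compartments With Content-Dependent Fragmentation}

Fix a chemistry and a species $S$, and let $S(x)$ be the corresponding coordinate of $x$. A state of the compartment model $N$ is a finite unordered list $x^1,\dots,x^C$ of points of $\ZZ_{\ge0}^d$, the contents of the $C$ compartments. Each compartment runs the chemistry independently. There are four further transitions, with nonnegative rate constants.
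\begin{itemize}
\item \emph{Inflow.} At rate $\kappa_I$ a compartment is added, with content drawn from a law $\mu$.
\item \emph{Exit.} Each compartment is deleted at rate $\kappa_E$.
\item \emph{Fragmentation.} At rate $\kappa_FS(x)$, a compartment with content $x$ is replaced by two with contents $y$ and $x-y$. Here $y$ is drawn from a law $\psi(x,\cdot)$ on $\{y:0\le y\le x\}$.
\item \emph{Coagulation.} Each unordered pair of compartments merges at rate $\kappa_C$, and the contents add.
\end{itemize}
This is the coarse-grained model of \cite{AHR}. We write $\cL$ for its generator. Under \emph{binomial splitting}, each molecule picks a daughter by an independent fair coin.

Inflow has no bearing on explosivity. Its times form a Poisson process, and between them $N$ evolves as the model with $\kappa_I=0$. If that model is non-explosive, then so is $N$, by the strong Markov property. If it can explode by time $t$, then so can $N$, since with positive probability no inflow occurs in $[0,t]$. \emph{In all proofs we therefore take $\kappa_I=0$.} Each state then has finitely many transitions.

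Let $Y_x$ be the content of a daughter of $x$ chosen by a fair coin, so that $Y_x$ and $x-Y_x$ have the same law. Define
\[
\cB f(x)=\cA f(x)+\kappa_FS(x)\big(2\EE f(Y_x)-f(x)\big).
\]
For $F=\sum_if(x^i)$ we then have
\begin{equation}\label{eq:LF}
\cL F=\sum_i\cB f(x^i)-\kappa_EF+\kappa_C\sum_{i<j}\big(f(x^i+x^j)-f(x^i)-f(x^j)\big).
\end{equation}

\section{Non-Explosivity of Compartment Models}\label{sec:non}

\subsection{A Nonlinear Criterion}

\begin{theorem}\label{thm:criterion}
Suppose that $f:\ZZ_{\ge0}^d\to[1,\infty)$ has finite sublevel sets and $\cB f\le cf$ for some $c>0$. Then $N$ is non-explosive in each of the following cases.
\begin{enumerate}
\item[(a)] $\kappa_C=0$.
\item[(b)] $f(x+y)\le f(x)+f(y)$ for all $x,y$.
\item[(c)] $\kappa_C>0$, $S\le cf$, and some $g(x)=u\cdot x$ with $u\in\RR_{\ge0}^d$ satisfies
\[
f(x+y)\le f(x)+f(y)+g(x)g(y),\qquad \cA g\le c(1+g),\qquad
\sum_{\nu\to\nu'}\big(u\cdot(\nu'-\nu)\big)^2\lambda_{\nu\to\nu'}\le cf.
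\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:linear}
Under the hypothesis of \cite[Theorem 3.1]{AHR}, there is $w\in\RR^d_{>0}$ such that $f(x)=1+w\cdot x$ satisfies $\cA f\le Kf$. This $f$ is subadditive, and $\cB f=\cA f+\kappa_FS\le Kf$. So that theorem is a special case of (b).\hfill$\triangle$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The function $F=\sum_if(x^i)$ has finite sublevel sets. In cases (a) and (b), \eqref{eq:LF} gives $\cL F\le cF$, and Theorem \ref{thm:MT} applies.

In case (c), let $G=\sum_ig(x^i)$. Fragmentation and coagulation preserve $G$, and exits do not increase it. Hence
\begin{align*}
\cL F&\le cF+\tfrac12\kappa_CG^2,\\
\cL(G^2)&\le2cG(C+G)+cF\le3cG^2+cC^2+cF,\\
\cL C&\le c\kappa_FF-\tfrac12\kappa_C(C^2-C).
\end{align*}
For $V=F+G^2+(2c/\kappa_C)C$ the terms in $C^2$ cancel, so $\cL V\le KV$. Theorem \ref{thm:MT} applies again.
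\end{proof}

\subsection{Complex Balanced Chemistry}

A chemistry is \emph{complex balanced} if there is $z\in\RR^d_{>0}$ for which the flows $\kappa_{\nu\to\nu'}\prod_jz_j^{\nu_j}/\nu_j!$ into and out of each complex agree. Its chain is then non-explosive \cite{ACKK}, and the product $\pi$ of Poisson laws with means $z_j$ is stationary \cite{ACK}.

\begin{theorem}\label{thm:cb}
If the chemistry is complex balanced and $\kappa_C=0$, then $N$ is non-explosive, for every $\psi$ and all values of the other parameters.
\end{theorem}

\begin{proof}
Let $H=-\log\pi\ge0$. Then $H(x)\sim|x|\log|x|$ as $|x|\to\infty$. Since binomial coefficients are at least one,
\begin{equation}\label{eq:super}
H(y)+H(x-y)\le H(x)+H(0)\qquad(0\le y\le x).
\end{equation}
We will turn $H$ into a Lyapunov function at logarithmic cost. Let $X$ be the chain of the chemistry and $q(x)$ its total jump rate at $x$. Put
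\[
M=\sup_{t\ge0}\big(H(X_t)-t\big),\qquad h(x)=\EE_xM\ge H(x).
\]

If $M>a\ge0$, then $X$ visits some $y$ with $H(y)>a$ by time $H(y)$. Started from $\pi$, the chain enters $y$ at mean rate $\pi(y)q(y)$. Since $q$ is a polynomial, there is $k$ with $1+q(y)H(y)\le K(1+H(y))^k(1+|y|)^{-d-1}$. Therefore
\[
\pi(x)\PP_x(M>a)\le\PP_\pi(M>a)\le\sum_{y:H(y)>a}e^{-H(y)}\big(1+q(y)H(y)\big)\le K(1+a)^ke^{-a}.
\]
Taking $a=H(x)+r$ gives $\PP_x(M>H(x)+r)\le\min\{1,K(1+H(x))^ke^{-r/2}\}$. Integrating over $r\ge0$,
\begin{equation}\label{eq:h}
H(x)\le h(x)\le H(x)+K\log(2+|x|).
\end{equation}

If $q(x)>0$ and $\tau$ is the first jump time, restricting the supremum to $t\ge\tau$ gives $h(x)\ge\EE_xh(X_\tau)-1/q(x)$. Thus $\cA h\le1$ everywhere. For $f=1+h$, \eqref{eq:super} and \eqref{eq:h} give $2\EE f(Y_x)-f(x)\le K\log(2+|x|)$. Hence $\cB f(x)\le1+K|x|\log(2+|x|)\le Kf(x)$, and Theorem \ref{thm:criterion}(a) applies.
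\end{proof}

\begin{example}
The chemistry $2S\leftrightarrows2S+B$, $B\leftrightarrows S$ is complex balanced for all rate constants. At states with no $B$, every linear function with positive coefficients has a drift that grows quadratically in the count of $S$. So Theorem \ref{thm:cb} covers this chemistry and \cite[Theorem 3.1]{AHR} does not.\hfill$\triangle$
\end{example}

We do not know whether Theorem \ref{thm:cb} holds when $\kappa_C>0$. Nor do we know whether it extends to weakly reversible chemistry, which was recently shown to be positive recurrent in a single vessel \cite{CC,PDZL}.

\section{Explosivity of One-Species Models}\label{sec:one}

\subsection{The Classification}

In this section $d=1$, $\kappa_F>0$, and $R$ is the largest order of a reaction. Define the polynomials
\[
m(s)=\sum_{\nu\to\nu'}(\nu'-\nu)\lambda_{\nu\to\nu'}(s),\qquad
v(s)=\frac12\sum_{\nu\to\nu'}(\nu'-\nu)^2\lambda_{\nu\to\nu'}(s).
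\]
The degree of $v$ is exactly $R$. For smooth $f$ and large $s$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\cA f(s)=m(s)f'(s)+v(s)f''(s)+O\Big(s^R\sup_{[s/2,2s]}|f'''|\Big).
\end{equation}
Every chemistry falls in exactly one of three regimes.
\begin{itemize}
\item \emph{Linear:} $m(s)\le K(1+s)$ for $s\ge0$. This is the hypothesis of \cite[Theorem 3.1]{AHR}.
\item \emph{Quadratic:} $R\le3$ and $m(s)=\gamma s^2+O(s)$ with $\gamma>0$. We then write $v(s)=\sigma s^3+O(s^2)$, where $\sigma\ge0$.
\item \emph{Fast:} all other cases. Here $m$ has a positive leading coefficient and degree at least two, and either $R\ge4$ or $\deg m=R=3$.
\end{itemize}
The splitting rule matters only in the quadratic regime, where we assume the following.

\begin{condition}\label{con:psi}
There is a random variable $\Theta$ with values in $(0,1)$ such that, as $s\to\infty$,
\begin{enumerate}
\item[(i)] $Y_s/s$ converges in law to $\Theta$;
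\item[(ii)] $\EE[\max(Y_s,1)^\theta]\le s^\theta\,\EE[\Theta^\theta]+O(s^{\theta-1})$ for each $\theta>0$.
\end{enumerate}
\end{condition}

Binomial splitting satisfies this with $\Theta=1/2$, by a Taylor expansion about the mean. Uniform splitting, over ordered or unordered pairs of daughters, satisfies it with $\Theta$ uniform, by comparison with an integral. By symmetry we always have $\EE\Theta=1/2$. Set
\[
\Lambda(\theta)=\gamma\theta+\sigma\theta(\theta-1)+\kappa_F\big(2\EE[\Theta^\theta]-1\big),\qquad\theta\ge0.
\]
This function is continuous, $\Lambda(0)=\kappa_F$, and $\Lambda(\theta)\to\infty$ as $\theta\to\infty$.

\begin{theorem}\label{thm:one}
Let $d=1$ and $\kappa_F>0$, and let $\kappa_I$, $\kappa_E$ and $\mu$ be arbitrary.
\begin{enumerate}
\item[(a)] In the linear and fast regimes, for every $\psi$ and $\kappa_C$, the model $N$ is explosive if and only if the chemistry is explosive.
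\item[(b)] In the quadratic regime, assume Condition \ref{con:psi}. Then $N$ is explosive if and only if
\[
\Lambda(\theta)>0\quad\text{for all }\theta\in
\begin{cases}(0,1]&\text{when }\kappa_C>0,\\ (0,\infty)&\text{when }\kappa_C=0.\end{cases}
\]
\end{enumerate}
In every non-explosive case, some $f$ satisfies Theorem \ref{thm:criterion}(a) or (b). In every explosive case, $N$ explodes with positive probability from a single compartment with sufficiently many molecules.
\end{theorem}

Before the proof, we use the theorem to disprove \cite[Conjecture 3.6]{AHR}.

\begin{cor}\label{cor:counter}
The chemistry
\[
2S\xrightarrow{\ 1\ }3S,\qquad3S\xrightarrow{\ 3\ }2S,\qquad3S\xrightarrow{\ 3\ }4S
\]
is non-explosive, and it is positive recurrent on $\{2,3,\dots\}$. Suppose that Condition \ref{con:psi} holds, that $\kappa_F>0$, and that either $\kappa_C>0$ or $\kappa_F\le1/2$. Then $N$ explodes with positive probability from any single compartment with at least two molecules.
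\end{cor}

\begin{proof}
The chemistry is a birth--death chain with birth rate $s(s-1)^2/2$ and death rate $s(s-1)(s-2)/2$. The unbounded function $f(s)=\sum_{k=1}^{s-2}1/k$ has $\cA f(s)=0$ for $s\ge3$, so the chain is non-explosive by Theorem \ref{thm:MT}. It is in detailed balance with the probability law $\pi(s)=1/(s(s-1))$ on $\{2,3,\dots\}$, and so is positive recurrent there.

This chemistry is in the quadratic regime with $\gamma=\sigma=1/2$, so
\[
\Lambda(\theta)=\theta^2/2+\kappa_F\big(2\EE[\Theta^\theta]-1\big).
\]
For $0<\theta\le1$ we have $2\EE[\Theta^\theta]\ge2\EE\Theta=1$, so $\Lambda(\theta)>0$. For $\theta>1$ we have $\Lambda(\theta)>1/2-\kappa_F$. Now apply Theorem \ref{thm:one}(b), noting that a compartment with two or more molecules can reach any larger size before a compartment event occurs.
\end{proof}

\begin{remark}
In the quadratic regime the chemistry alone explodes if and only if $\gamma>\sigma$ \cite{XHW}. So every one-species counterexample has $R=3$ and $0<\gamma\le\sigma$.

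If $R\le2$, $\kappa_C>0$ and Condition \ref{con:psi} holds, then the linear hypothesis of \cite{AHR} is necessary as well as sufficient, because $\Lambda(\theta)\ge\gamma\theta$ on $(0,1]$. For example, the chemistry $2S\to3S$ gives a non-explosive model when $\kappa_C=0$ and $\kappa_F$ is large, since then $\Lambda(2)<0$. Any positive amount of coagulation makes that model explosive.\hfill$\triangle$
\end{remark}

\subsection{Proof of the Classification}

Powers $s^\theta$ are approximate eigenfunctions of $s^{-1}\cB$, with eigenvalue $\Lambda(\theta)$. To prove explosion we need bounded test functions, so we let the exponent decrease slowly to zero.

\begin{lemma}\label{lem:profile}
Assume the quadratic regime and Condition \ref{con:psi}(i). Let $p\ge1$ and $\eps>0$. There are constants $K,s_0$ and a smooth nonincreasing function $\vartheta:(0,\infty)\to[0,p]$, equal to $p$ on $(0,1]$ and to $0$ near infinity, with the following property. Put
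\[
\Phi(u)=\exp\int_1^u\vartheta(r)\frac{dr}r,\qquad\Phi(0)=0.
\]
Then for all $L\ge1$ and $s\ge s_0$, the function $\phi=\Phi(\cdot/L)$ satisfies
\begin{gather}
\cB\phi(s)\ge\big(\Lambda(\vartheta(s/L))-\eps\big)\,s\phi(s),\label{eq:drift}\\
\sum_{\nu\to\nu'}\lambda_{\nu\to\nu'}(s)\big(\phi(s+\nu'-\nu)-\phi(s)\big)^2\le Ks\phi(s).\label{eq:var}
\end{gather}
\end{lemma}

Note that $\Phi$ is bounded and nondecreasing, that $\Phi(u)=u^p$ on $[0,1]$, and that $\Phi(2u)\le2^p\Phi(u)$.

\begin{proof}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le2$. For $\delta\in(0,1)$ let $\vartheta(u)=p\chi(\delta\log u)$. Then $|u\vartheta'|\le2p\delta$, and
\[
u\Phi'=\vartheta\Phi,\qquad u^2\Phi''=(\vartheta^2-\vartheta+u\vartheta')\Phi,\qquad|u^3\Phi'''|\le K\Phi.
\]
Write $\theta=\vartheta(s/L)$. By \eqref{eq:taylor}, for large $s$ and uniformly in $L$,
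\begin{equation}\label{eq:Aphi}
\cA\phi(s)\ge\big(\gamma\theta+\sigma\theta(\theta-1)-2p\sigma\delta-K/s\big)\,s\phi(s).
\end{equation}
Each reaction changes $\phi$ by $O(\phi(s)/s)$ and has rate $O(s^3)$. Since $\Phi$ is bounded, this gives \eqref{eq:var}.

For the fragmentation term, integrate $\vartheta(ue^{-t})\le\vartheta(u)+2p\delta t$ over $0\le t\le|\log r|$. For $0<r\le1$ this gives
\[
\phi(rs)\ge k(\theta,r)\phi(s),\qquad\text{where}\quad k(\theta,r)=r^\theta e^{-p\delta(\log r)^2}.
\]
With $k(\theta,0)=0$, the inequality also holds at $r=0$, and $k$ is continuous on $[0,p]\times[0,1]$. Hence, as $s\to\infty$ and uniformly in $\theta\in[0,p]$,
\[
\EE k(\theta,Y_s/s)\longrightarrow\EE k(\theta,\Theta)\ge\EE[\Theta^\theta]-\EE\big[1-e^{-p\delta(\log\Theta)^2}\big].
\]
The last expectation tends to $0$ with $\delta$, because $\Theta>0$. Together with \eqref{eq:Aphi}, this proves \eqref{eq:drift} if we first choose $\delta$ small and then $s_0$ large.
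\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Write $s_1,\dots,s_C$ for the contents of the compartments. Step 1 proves (a), Step 2 proves non-explosivity in (b), and Steps 3 and 4 prove explosivity in (b).

\medskip\noindent\textbf{Step 1 (The linear and fast regimes).}
In the linear regime neither chain explodes, by Theorem \ref{thm:MT} and Remark \ref{rmk:linear}. In the fast regime let $\ell=\lim_{s\to\infty}sm(s)/v(s)\in[0,\infty]$.

Suppose that $\ell\le1$. Then $R\ge4$ and $m(s)-v(s)/(s+3)\le Ks^{R-2}$ for large $s$. The function $f(s)=\sqrt{\log(s+3)}\ge1$ is increasing and concave, hence subadditive. By \eqref{eq:taylor}, for some $\eps>0$ and all large $s$,
\[
\cA f(s)=\Big(m(s)-\frac{v(s)}{s+3}\Big)f'(s)-\frac{v(s)}{4(s+3)^2f(s)^3}+O(s^{R-3})\le-\frac{\eps s^2}{(\log s)^{3/2}}.
\]
The fragmentation term of $\cB f$ is at most $\kappa_Fsf(s)$. So $\cA f$ and $\cB f$ are both eventually negative. Neither chain explodes, by Theorems \ref{thm:MT} and \ref{thm:criterion}(b).

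Suppose that $\ell>1$. Choose $a\in(0,1)$ with $1+a<\ell$, and let $g(s)=(1+s)^{-a}$. The polynomial $(1+s)m(s)-(1+a)v(s)$ has a positive leading coefficient and degree at least $\max(R,4)$. So for some $\eps>0$ and all large $s$,
\[
\cA g(s)=-a\,\frac{(1+s)m(s)-(1+a)v(s)}{(1+s)^{a+2}}+O(s^{R-3-a})\le-\eps s^{2-a}.
\]
Let $s=\max_is_i$, with $s=0$ if there are no compartments, and let $V=g(s)$. Fix a compartment that attains the maximum. Only its own reactions, fragmentation or exit can increase $V$. Hence
\[
\cL V\le\cA g(s)+\kappa_Fs+\kappa_E\le-1
\]
whenever $s$ is at least some $s_*$. Start from one compartment with content at least $s_*$, and let $\tau$ be the first time that $s<s_*$. If $N$ did not explode, Lemma \ref{lem:dynkin} would give $\tau<\infty$ almost surely and $\EE V(N(\tau))\le g(s_*)$. But $V(N(\tau))>g(s_*)$. So $N$ is explosive. With all compartment rates set to zero, the same argument shows that the chemistry is explosive.

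\medskip\noindent\textbf{Step 2 (Non-explosivity in the quadratic regime).}
Suppose that $\Lambda(\theta)\le0$ for some $\theta>0$, and let $f(s)=\max(s,1)^\theta$. By \eqref{eq:taylor} and Condition \ref{con:psi}(ii),
\[
\cB f(s)\le\Lambda(\theta)s^{\theta+1}+O(s^\theta)\le Kf(s).
\]
If $\kappa_C=0$, apply Theorem \ref{thm:criterion}(a). If $\theta\le1$, then $f$ is subadditive, and Theorem \ref{thm:criterion}(b) applies for every $\kappa_C$.

\medskip\noindent\textbf{Step 3 (Explosivity without coagulation).}
Let $\kappa_C=0$. For use in Section \ref{sec:two} we prove a little more. Suppose that a compartment with content $s$ is also deleted at rate $bs$, where $b\ge0$, and that $\Lambda>b$ on $[0,\infty)$. We show that the model explodes. The theorem needs only $b=0$.

Choose $\eps>0$ with $\Lambda\ge b+5\eps$ on $[0,\infty)$. Then choose $p\ge1$ with $\Lambda(p)\ge b+\kappa_F+5\eps$, and $\beta\in(0,1)$ with $\kappa_F\beta\le\eps$. Take $\Phi$ and $s_0$ from Lemma \ref{lem:profile}. Let $\rho=\eps\beta^{1/p}/p$, and let $L=L(t)$ solve
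\[
L'=\rho L^2,\qquad L(0)=L_0\ge\beta^{-1/p}\max(1,s_0,\kappa_E/\eps).
\]
Then $L$ blows up at time $T=1/(\rho L_0)$. For $t<T$ define
\[
\phi=\Phi(\cdot/L),\qquad z=\max(\phi-\beta,0),\qquad Z=\sum_iz(s_i).
\]

Call a compartment \emph{active} if its content satisfies $\phi(s)>\beta$, that is, $s>\beta^{1/p}L$. An inactive compartment contributes nothing to $\partial_tZ$, and none of its transitions decreases $Z$.

Consider an active compartment. We have $z\ge\phi-\beta$ everywhere, with equality at $s$, so $\cB z(s)\ge\cB\phi(s)-\kappa_F\beta s$. If $s\le L$, then $\vartheta(s/L)=p$ and $\kappa_F\beta\le\kappa_F\phi(s)$. If $s>L$, then $\kappa_F\beta\le\eps\le\eps\phi(s)$. In both cases \eqref{eq:drift} gives
\[
\cB z(s)\ge(b+3\eps)s\phi(s).
\]
Exit and deletion lower the drift by at most $(\kappa_E+bs)\phi(s)\le(b+\eps)s\phi(s)$. Also
\[
\partial_tz(s)=-\rho L\,\vartheta(s/L)\phi(s)\ge-\eps s\phi(s).
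\]
So this compartment contributes at least $\eps s\phi(s)$ to $(\partial_t+\cL)Z$.

Next, sum the squared jumps of $Z$ caused by this compartment, weighted by their rates. The sum is at most $Ks\phi(s)$. For reactions this follows from \eqref{eq:var}. The other transitions have rate $O(s)$ and change $Z$ by at most $2\phi(s)$, which is bounded.

All jumps $\Delta$ of $Z$ are bounded, so for small $\eta>0$ we have
\begin{equation}\label{eq:exp}
e^{-\eta\Delta}-1\le-\eta\Delta+\eta^2\Delta^2.
\end{equation}
If also $\eta K\le\eps$, then $V=e^{-\eta Z}$ satisfies $(\partial_t+\cL)V\le0$.

Start from one compartment with content at least $L_0$, so that initially $Z\ge1-\beta$. Suppose that there is almost surely no explosion. Lemma \ref{lem:dynkin} gives $\EE V(t,N(t))\le e^{-\eta(1-\beta)}<1$ for all $t<T$. But $N$ visits finitely many states in $[0,T]$ and $L(t)\to\infty$, so $V(t,N(t))\to1$ almost surely as $t\uparrow T$. This contradicts bounded convergence.

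\medskip\noindent\textbf{Step 4 (Explosivity with coagulation).}
Let $\kappa_C>0$, and suppose that $\Lambda\ge2\eps>0$ on $[0,1]$. Apply Lemma \ref{lem:profile} with $p=1$. The formula for $\Phi''$ shows that $\Phi$ is now concave, and $\min(u,1)\le\Phi(u)\le u$. Put
\[
s_*=\max(1,s_0,2\kappa_F/\eps),\qquad\rho=(\eps^2\kappa_C/256)^{1/3}.
\]
Let $L$ solve $L'=\rho L^{4/3}$ with $L(0)=L_0\ge\max(s_*,4)$. It blows up at time $T=3/(\rho L_0^{1/3})$. For $t<T$ define
\[
\phi=\Phi(\cdot/L),\qquad U=\sum_i\phi(s_i),\qquad Z=U-\frac CL,\qquad V=e^{-\eta Z}.
\]
Here $U$ is a truncated mass. Subtracting $C/L$ rewards coagulation, which keeps the number of compartments low. We fix $\eta\in(0,1)$ small, and in particular so that $2\eta\sup\Phi\le1$. Neither $\eta$ nor any constant below depends on $L_0$. For $C\ge1$, we bound the contributions to $(\partial_t+\cL)V/(\eta V)$ in turn.

\emph{Reactions and fragmentation.} Consider a compartment with content $s\ge s_*$. Then $\phi(s)\ge s_*/L$, so by \eqref{eq:drift} these transitions give $Z$ the drift
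\[
\cB\phi(s)-\kappa_Fs/L\ge\tfrac12\eps s\phi(s).
\]
A fragmentation changes $Z$ by an amount in $[-1/L,\phi(s)]$. With \eqref{eq:var}, the rate-weighted sum of squared jumps is therefore at most $Ks\phi(s)$. By \eqref{eq:exp}, for small $\eta$ the compartment contributes at most $-\eps s\phi(s)/4$. If $s<s_*$, the rates are bounded, while the jumps and $s\phi(s)$ are $O(1/L)$. Since $s\ge L\phi(s)$, the Cauchy--Schwarz inequality bounds the total contribution by
\[
-\frac\eps4\sum_is_i\phi(s_i)+\frac{KC}L\le-\frac{\eps LU^2}{4C}+\frac{KC}L.
\]

\emph{Exit.} An exit lowers $Z$ by at most $\phi(s_i)$, and $e^{\eta\phi}-1\le2\eta\phi$. The contribution is at most $2\kappa_EU$.

\emph{Coagulation.} Merging contents $s$ and $s'$ changes $Z$ by $1/L-D$, where
\[
D=\phi(s)+\phi(s')-\phi(s+s')\in\big[0,\min(\phi(s),\phi(s'))\big].
\]
If $s+s'\le L$, then $D=0$. Otherwise one of $\phi(s),\phi(s')$ is at least $1/2$. So in all cases $D\le2\phi(s)\phi(s')$. Since $e^{\eta D-\eta/L}-1\le2\eta D-\eta/(2L)$, the contribution is at most
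\[
2\kappa_CU^2-\frac{\kappa_CC(C-1)}{4L}.
\]

\emph{Time.} The contribution is $-\partial_tZ\le(L'/L)U=\rho L^{1/3}U$.

Adding these bounds gives
\[
\frac{(\partial_t+\cL)V}{\eta V}\le\rho L^{1/3}U-\frac{\eps LU^2}{4C}-\frac{\kappa_CC^2}{4L}+K\Big(1+U^2+\frac CL\Big).
\]
We have $U^2\le2Z^2+2C^2/L^2$ and $C/L\le1+C^2/L^2$. So for large $L_0$ the last term is at most $K(1+Z^2)+\kappa_CC^2/(8L)$. Now suppose that $Z>1/2$, so that $U>1/2$ and $C\ge1$. The inequality $x+y\ge x^{2/3}y^{1/3}$ gives
\[
\frac{\eps LU^2}{4C}+\frac{\kappa_CC^2}{8L}\ge\Big(\frac{\eps^2\kappa_C}{128}\Big)^{1/3}L^{1/3}U^{4/3}\ge\rho L^{1/3}U.
\]
Therefore, wherever $Z>1/2$,
\[
(\partial_t+\cL)V\le\eta K(1+Z^2)e^{-\eta Z}\le K_*,
\]
with $K_*$ independent of $L_0$.

Start from one compartment with content at least $L_0$, so that initially $Z\ge3/4$. Let $\tau$ be the first time that $Z\le1/2$. Suppose that there is almost surely no explosion. Then $Z(t,N(t))\to0$ as $t\uparrow T$, so $\tau<T$ almost surely. Lemma \ref{lem:dynkin} and Fatou's lemma give
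\[
e^{-\eta/2}\le\EE V(\tau,N(\tau))\le e^{-3\eta/4}+K_*T.
\]
This is false for large $L_0$, because $T\to0$ as $L_0\to\infty$.
\end{proof}

\section{Explosivity of Two-Species Models}\label{sec:two}

\subsection{A Second-Order Counterexample}

Corollary \ref{cor:counter} uses third-order reactions whose drifts cancel exactly. With two species neither feature is needed.

\begin{prop}\label{prop:robust}
Let $a>\gamma>0$ and $b>0$. From every initial state, the chemistry
\[
2S\xrightarrow{\ 2\gamma\ }3S,\qquad S\xrightarrow{\ b\ }P,\qquad S+P\xrightarrow{\ a\ }2P
\]
almost surely stops after finitely many reactions. If splitting is binomial, $\kappa_C=0$ and $b<\kappa_F\le\gamma/2$, then $N$ is explosive.
\end{prop}

\begin{proof}
Let $s$ and $j$ be the counts of $S$ and $P$. While $s\ge1$, divide all rates by $s$. This preserves the jump chain, and the new chain has linear rates, so it does not explode. In it, $j$ increases by one at rate $b+aj$, and $s+j$ increases by one at rate $\gamma(s-1)\le\gamma(s+j)$. Suppose that $s$ never reaches zero. By comparison with Yule processes, $j$ then grows at least like a positive multiple of $\exp(at)$, while $s+j=O(\exp(\gamma t))$. This is impossible, since $a>\gamma$. So $s$ reaches zero after finitely many jumps, and then no reaction can fire.

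Now start $N$ from a compartment with no $P$. Discard a compartment, together with its descendants, as soon as it contains a $P$. Since $\kappa_C=0$, what remains is the one-species model for $2S\to3S$ with additional deletion at rate $bs$. For this model $\sigma=0$ and
\[
\Lambda(\theta)=\gamma\theta+\kappa_F(2^{1-\theta}-1)\ge\kappa_F+(\gamma-2\kappa_F\log2)\theta>b\qquad(\theta\ge0).
\]
It is explosive by Step 3 above, and hence so is $N$.
\end{proof}

\subsection{Enzyme Inflow}

Open Problem 3.8 of \cite{AHR} asks whether $N$ explodes for the non-explosive chemistry
\begin{equation}\label{eq:open}
0\xrightarrow{\ a\ }E,\qquad E+S\xrightarrow{\ b\ }E+2S,
\end{equation}
with $a=b=\kappa_F=1$, $\kappa_C=2$ and $\kappa_I=\kappa_E=0$. The problem does not specify $\psi$, and the answer depends on it.

\begin{prop}\label{prop:open}
Consider \eqref{eq:open} with $a,b,\kappa_F,\kappa_C>0$ and $\kappa_I=\kappa_E=0$.
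\begin{enumerate}
\item[(a)] Suppose there is $r>0$ such that, whenever a compartment with at least two enzymes $E$ fragments, both daughters receive an enzyme with probability at least $r$. Then $N$ is non-explosive. This covers binomial splitting.
\item[(b)] If one daughter is always empty, then $N$ is explosive.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write contents as $(e,s)$. Let $f(e,s)=1+s+Ae^2$ with $A=b/(2r\kappa_F)$. A fragmentation that gives $e'$ enzymes to one daughter changes the sum of $f$ by $1-2Ae'(e-e')$. The mean change is at most $1-2Ar(e-1)$. Hence
\[
\cB f\le aA(2e+1)+bes+\kappa_Fs-b(e-1)s=aA(2e+1)+(b+\kappa_F)s\le Kf.
\]
Theorem \ref{thm:criterion}(c) applies with $g=\sqrt{2A}\,e$.

(b) Start from one compartment with $s\ge1$. All molecules of $S$ then stay in a single compartment, whose content we call $(e,s)$. Neither $e$ nor $s$ ever decreases. Let $y$ be the number of other compartments, and let $k\le y$ be the number of those that contain an enzyme. Then:
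\begin{itemize}
\item $y$ increases by one at rate $\kappa_Fs$, and decreases by one at rate $\kappa_C\binom{y+1}2$;
\item $k$ increases by one at rate $a(y-k)$, and decreases by one at rate $\kappa_C\binom{k+1}2$;
\item $e$ increases at rate at least $\kappa_Ck$, and $s$ increases by one at rate $bes$.
\end{itemize}
We adapt the Lyapunov function in \cite[Proposition 3.10]{AHR}, which its authors trace to a suggestion of Laurence. Let
\[
V=\frac1{y+1}+\frac1{k+1}+\frac1{e+1}+\frac1{\log(s+2)}.
\]
Bounding the four terms separately gives
\[
\cL V\le\kappa_C+a-\frac{\kappa_Fs}{(y+2)^2}-\frac{ay}{(k+2)^2}-\frac{\kappa_Ck}{(e+2)^2}-\frac{be}{4\log^2(s+3)}.
\]
If $\cL V>-1$, then each of the four fractions is below $\kappa_C+a+1$. It follows that
\[
s\le K(y+2)^2\le K(k+2)^4\le K(e+2)^8\le K\log^{16}(s+3),
\]
which bounds $s$. So if $s$ is initially large, then $\cL V\le-1$ at every state that $N$ can reach. Without explosion, Lemma \ref{lem:dynkin} would give $t\le V(N(0))$ for all $t$, which is impossible.
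\end{proof}

\subsection{The Critical Enzyme Model}

Example 3.11 of \cite{AHR} has the chemistry
\[
0\xrightarrow{\ 1\ }S,\qquad E+2S\xrightarrow{\ 2\alpha\ }E+3S,
\]
with $\kappa_F=1$ and $\kappa_I=\kappa_E=\kappa_C=0$. When a compartment with one enzyme fragments, each $S$ follows the enzyme independently with probability $p\in(0,1)$. When a compartment with $e\ge2$ enzymes fragments, they all stay together with probability at most $r(e)<1$. Proposition 3.12 of \cite{AHR} proves explosivity for $\alpha>\log(1/p)$ and non-explosivity for $\alpha<\log(1/p)$. The next result proves their Conjecture 3.14.

\begin{prop}
This model is non-explosive when $\alpha=\log(1/p)$.
\end{prop}

\begin{proof}
Compartments evolve independently. So it suffices to show, by induction on $e$, that the descendants of one compartment with $e$ enzymes do not explode. For $e=0$ this follows from Remark \ref{rmk:linear}.

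For $e\ge1$, follow the compartment that holds all $e$ enzymes. Its count $s$ of $S$ is a Markov chain, which we send to a cemetery state when the enzymes separate. Let $g(s)=A+\log(1+s)$ with $A\ge0$, and let $g=0$ at the cemetery. Reactions contribute at most $\alpha es+1$ to the drift of $g$. If $e=1$, then by Jensen's inequality fragmentation contributes at most
\[
s\log\frac{1+ps}{1+s}\le s\log p+\frac1p=-\alpha s+\frac1p.
\]
If $e\ge2$, it contributes at most $-(1-r(e))As$, which is at most $-\alpha es$ for large $A$. So the drift of $g$ is bounded above, and by Theorem \ref{thm:MT} the count $s$ stays bounded on bounded time intervals. In any such interval, the followed compartment therefore makes finitely many transitions. It gives rise to finitely many other compartments, each with fewer than $e$ enzymes, and the induction hypothesis applies to them.
\end{proof}

\appendix
\section{Results on Lyapunov functions}\label{sec:app}

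Here $X$ is a continuous-time Markov chain with generator $\cL$ on a countable set $\mathbb S$, with finitely many transitions out of each state.

\begin{theorem}\label{thm:MT}
If $V:\mathbb S\to[0,\infty)$ has finite sublevel sets and $\cL V\le K(1+V)$ for some $K$, then $X$ is non-explosive.
\end{theorem}

\begin{proof}
Apply \cite[Theorem 2.1]{MT} to $1+V$.
\end{proof}

All our proofs of explosion reach a contradiction with the following form of Dynkin's formula.

\begin{lemma}\label{lem:dynkin}
Suppose that $X$, started from $x_0$, almost surely does not explode. Let $0<T\le\infty$, and let $V:[0,T)\times\mathbb S\to[0,\infty)$ be locally Lipschitz in $t$, with right derivative $\partial_tV$. Let $\tau\le\infty$ be a stopping time and $c\in\RR$. If $(\partial_t+\cL)V(t,X_t)\le c$ for $t<\tau\wedge T$, then
\[
\EE V(t\wedge\tau,X_{t\wedge\tau})\le V(0,x_0)+c\,\EE[t\wedge\tau]\qquad(t<T).
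\]
\end{lemma}

\begin{proof}
Let $J_k$ be the $k$th jump time. Only finitely many states can be reached in $k$ jumps, so Dynkin's formula gives the inequality with $\tau\wedge J_k$ in place of $\tau$. Since $J_k\to\infty$, we may let $k\to\infty$, using Fatou's lemma on the left and bounded convergence on the right.
\end{proof}

\end{document}
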